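# A short proof of Positselski's semitensor product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y\to X$ be a flat affine morphism to an ind-semi-separated ind-Noetherian ind-scheme with a dualizing complex. Positselski proved that the semiderived category of torsion sheaves on $Y$ is equivalent to the derived category of $X$-flat pro-sheaves. He deduced that it carries a tensor structure whose unit is the inverse image of the dualizing complex. We give a short proof in full generality, including his formula for the product as a restriction to the diagonal. The main point is that the two exotic notions of acyclicity involved become ordinary acyclicity when tested on *all* closed subschemes of $X$. The equivalence then follows from two commutative squares. Murfet's duality theorem, on which the original proof rests, comes out as a special case.

## 1. The theorem

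The definitions are those of [P]. Let $X$ be a filtered union, along closed immersions, of semi-separated Noetherian schemes. A **level** is any closed subscheme of one of these schemes. The levels form a directed set, and every closed subscheme of a level is a level.

Sheaves on schemes are quasi-coherent, and we suppress direct images under closed immersions. We write $[E,J]$ for the internal Hom in the category of (complexes of) quasi-coherent sheaves, so $[E,-]$ is right adjoint to $E\otimes-$. For coherent $E$ it is the usual sheaf Hom. Complexes may be unbounded. Tensor products are totalized by sums, and Homs by products.

A *torsion sheaf* $M$, or a *pro-sheaf* $P$, is a family of sheaves on the levels with transitive isomorphisms
$$M_Z\cong[\mathcal O_Z,M_W],\qquad\text{respectively}\qquad P_Z\cong\mathcal O_Z\otimes P_W\qquad (Z\subset W).$$
It suffices to give such a family on a cofinal set of levels. A pro-sheaf is *flat* if all its components are.

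A flat affine morphism $\pi\colon Y\to X$ amounts to a commutative algebra $A=\pi_*\mathcal O_Y$ in flat pro-sheaves, with $Y=\bigcup_Z\operatorname{Spec}_Z A_Z$. Torsion sheaves and pro-sheaves on $Y$ are those on $X$ with compatible actions of the $A_Z$. The functor $\pi_*$ forgets the action, and $\pi^*=A\otimes-$. We use three categories:

- $\mathcal T$, the torsion $A$-modules. It is abelian (Lemma 2).
- $\mathcal I\subset\mathcal T$, the modules that are injective as torsion sheaves on $X$, with the induced exact structure.
- $\mathcal F$, the pro-sheaves of $A$-modules that are flat over $X$, with the levelwise exact structure.

A complex of torsion sheaves on $X$ is *coacyclic* if it lies in the smallest triangulated subcategory of the homotopy category that is closed under sums and contains the totalizations of short exact sequences of complexes. The *semiderived category* $\mathsf D^{\rm si}$ is the quotient of $\mathsf K(\mathcal T)$ by the complexes that are coacyclic over $X$. For $Y=X$ it is the *coderived category*.

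A complex $D$ of torsion sheaves on $X$ is *dualizing* if, on each level $Z$:

- $D_Z$ is a complex of injectives, homotopy equivalent to a bounded one;
- $D_Z$ has coherent cohomology;
- $\mathcal O_Z\to[D_Z,D_Z]$ is a quasi-isomorphism.

**Theorem** (Positselski [P, §§7.3, 8.3–8.4, 9.10]). *Let $D$ be a dualizing complex on $X$, and let $\pi\colon Y\to X$ be flat and affine.*

**(A)** *The functor $\mathsf D(\mathcal I)\to\mathsf D^{\rm si}$ is an equivalence. The formulas*
$$(\Phi P)_Z=D_Z\otimes P_Z,\qquad(\Psi J)_Z=[D_Z,J_Z]$$
*define mutually inverse triangulated equivalences $\Phi\colon\mathsf D(\mathcal F)\rightleftarrows\mathsf D(\mathcal I):\!\Psi$.*

**(B)** *The derived product $\otimes_A^{\mathbb L}$ makes $\mathsf D(\mathcal F)$ a symmetric monoidal triangulated category acting on $\mathsf D^{\rm si}$, and $\Phi$ commutes with the action. Consequently the semitensor product*
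$$M\mathbin\lozenge N=\Phi\bigl(\Phi^{-1}M\otimes^{\mathbb L}_A\Phi^{-1}N\bigr)\cong\Phi^{-1}M\otimes_A^{\mathbb L}N$$
*makes $\mathsf D^{\rm si}$ a symmetric monoidal triangulated category with unit $\pi^*D$.*

**(C)** *Suppose that $X$ is ind-separated and of ind-finite type over a field $k$, and that $D$ is rigid. Factor the diagonal of $Y$ as $Y\xrightarrow{\delta}Y\times_XY\xrightarrow{\eta}Y\times_kY$. Then there is a natural isomorphism*
$$M\mathbin\lozenge N\cong\mathbb L\delta^*\,\mathbb R\eta^!\,(M\boxtimes N).$$

The terms in (C) are recalled in §7. By extension of scalars, $\Phi$ and $\Psi$ are the functors written $\pi^*D\otimes_Y-$ and $\mathfrak{Hom}_{Y\text{-qc}}(\pi^*D,-)$ in [P].

## 2. Earlier proofs, and what is new

When $Y=X$ is an affine scheme, (A) is due to Iyengar–Krause [IK] and Neeman [Ne]. When $Y=X$ is a scheme, (A) and (B) are due to Murfet [Mu]. That case of (A) is also treated by Efimov–Positselski [EP, Theorem 2.5], Hosseini [Ho] and Estrada–Gillespie [EG]. For a flat ring homomorphism, (A) and (B) are in [P2].

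The only proof of the general theorem that I know is the one in [P]; see [P3] for recent work on the categories involved. That proof assumes Murfet's theorem, extends it to ind-schemes, and extends it again to the relative situation. It reaches (C) through a Künneth formula for derived restriction with supports and a calculus of derived inverse images of pro-sheaves.

What is new here is the proof, which has three simplifications.

1. **Only ordinary quasi-isomorphisms need checking.** On an affine open of a level, every cyclic module is the coordinate ring of an open of another level. So the ideal criteria for flatness and injectivity show that $\mathsf D(\mathcal F)$ and $\mathsf D(\mathcal I)$ are both localizations at *levelwise quasi-isomorphisms* (Lemma 3). This proves (A) in one step, with no earlier case as input. We need no cotorsion sheaves, compact generators, model structures or bounds on the projective dimension of flat sheaves.

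2. **One evaluation isomorphism does three jobs.** It shows that $\Psi J$ is a pro-sheaf, that it is flat, and that the counit is invertible.

3. **Part (C) is a direct computation.** It uses neither the Künneth formula, nor the fact that $D\boxtimes D$ is dualizing, nor derived inverse images of pro-sheaves.

The individual devices are classical. The module form of Lemma 3 is well known, and Hashimoto [Ha] proves a stronger test for flat modules. Combining evaluation maps with a coherent model of $D$ is the usual argument for Foxby equivalence; compare [AF], [IK] and [EP]. The resolution in Lemma 4 is from [P1, §3.7]. The bar resolution and the class of good complexes in §6 are from [P, §8.2].

Besides elementary facts about modules and quasi-coherent sheaves, we cite three general results.

- **Locality** [RD, II.7.17–18]. A quasi-coherent sheaf on a Noetherian scheme is injective if and only if its module of sections over every affine open is injective. In particular, sums of injectives are injective.

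- **Gabriel's theorem** [Ga, II.4 and VI.1]. Let $\mathcal C$ be an essentially small abelian category of Noetherian objects. The left exact functors $\mathcal C^{\rm op}\to\mathrm{Ab}$ form a locally Noetherian Grothendieck category whose subcategory of Noetherian objects is $\mathcal C$. By Baer's criterion, its injectives are the exact functors. For $\mathcal C=\operatorname{Coh}Z$ this category is $\operatorname{QCoh}Z$.

- **Verdier's lemma** [KS, §10.2]. Let $\mathcal G,\mathcal N$ be full triangulated subcategories of $\mathcal K$. Suppose every object has a morphism to an object of $\mathcal G$ with cone in $\mathcal N$, or every object has such a morphism from an object of $\mathcal G$. Then $\mathcal G/(\mathcal G\cap\mathcal N)\simeq\mathcal K/\mathcal N$.

No result of [P] is used.

## 3. Preliminaries

**Lemma 1.** *On a level $Z$, let $N$ be a coherent sheaf and let $E,F,J$ be graded sheaves, with $F$ flat and $J$ injective in each degree.*

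*(a) The evaluation map $\alpha\colon[N,E]\otimes F\to[N,E\otimes F]$ is an isomorphism.*

*(b) The functor $[-,J]$ is exact, and the evaluation map $\theta\colon N\otimes[E,J]\to[[N,E],J]$ is an isomorphism.*

*(c) If $E$ is injective, then $E\otimes F$ is injective and $[E,J]$ is flat.*

*Proof.* First let $Z$ be affine. Then $[-,J]$ is exact. Both sides of $\alpha$ are left exact in $N$, and both sides of $\theta$ are right exact in $N$. Both maps are invertible for $N=\mathcal O_Z$, so a finite presentation of $N$ gives (a) and (b). Assertion (a) is local, so it holds in general.

For (b) in general, take a finite affine open cover $j_s\colon U_s\to Z$. The embedding $J\to\bigoplus_s j_{s*}(J|_{U_s})$ splits. We may therefore assume that $J=j_*I$, with $I$ injective on an affine open $j\colon U\to Z$. By adjunction, $[E,j_*I]=j_*[E|_U,I]$. Since $Z$ is semi-separated, $j$ is affine. Hence $j_*$ is exact and $N\otimes j_*(-)=j_*(N|_U\otimes-)$. This reduces (b) to the affine case.

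Now let $E$ be injective. By (a), on each affine open $[-,E\otimes F]$ is exact on coherent sheaves, so $E\otimes F$ is injective. By (b), $-\otimes[E,J]$ is exact on $\operatorname{Coh}Z$. Every ideal on an affine open extends to a coherent ideal on $Z$, so $[E,J]$ is flat. ∎

For a flat pro-sheaf $F$ and a torsion sheaf $M$, Lemma 1(a) with $N=\mathcal O_Z$ shows that $(F\otimes M)_Z=F_Z\otimes M_Z$ is again a torsion sheaf.

**Lemma 2.** *Torsion sheaves on $X$ form a Grothendieck category, with kernels and filtered colimits computed levelwise. An object is injective if and only if all its components are. For a flat pro-sheaf $F$, the functor $F\otimes-$ is exact and preserves sums. The category $\mathcal T$ is Grothendieck, and $\pi_*$ is faithful, exact, and preserves sums and injectives.*

*Proof.* The directed union $\mathcal C=\bigcup_Z\operatorname{Coh}Z$ is an abelian category of Noetherian objects. Under Gabriel's theorem, the functor $[\mathcal O_Z,-]$ is restriction of left exact functors from $\operatorname{Coh}W$ to $\operatorname{Coh}Z$. So a torsion sheaf is exactly a left exact functor on $\mathcal C^{\rm op}$. This gives the first two assertions.

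The functor $F\otimes-$ preserves filtered colimits and is exact on $\mathcal C$. Every short exact sequence of torsion sheaves is a filtered union of short exact sequences in $\mathcal C$, so $F\otimes-$ is exact.

Taking $F=A$, we see that kernels and colimits of $A$-modules are computed on $X$. The modules $A\otimes N$, for $N\in\mathcal C$, generate $\mathcal T$. Finally, $\pi_*$ has the exact left adjoint $A\otimes-$, so it preserves injectives. ∎

## 4. Testing acyclicity on all levels

Call a complex $M$ *levelwise acyclic* if every $M_Z$ is acyclic in the ordinary sense.

**Lemma 3.** *(a) A complex $P$ is acyclic in the exact category $\mathcal F$ if and only if it is levelwise acyclic. In that case $E\otimes P_Z$ is acyclic for every complex $E$ on every level $Z$.*

*(b) For a complex $J$ in $\mathcal I$, the following are equivalent: $J$ is levelwise acyclic; $J$ is acyclic in $\mathcal I$; $J$ is contractible over $X$; $J$ is coacyclic over $X$.*

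*Proof.* Suppose $P$ and $J$ are levelwise acyclic. Let $U=\operatorname{Spec}R$ be open in a level $Z$, and let $\mathfrak a\subset R$ be an ideal. The scheme-theoretic closure of $\operatorname{Spec}R/\mathfrak a$ in $Z$ is itself a level. Therefore
$$R/\mathfrak a\otimes_RP_Z(U)\qquad\text{and}\qquad\operatorname{Hom}_R(R/\mathfrak a,J_Z(U))$$
are acyclic.

The truncations of $P_Z(U)$ are flat resolutions of its cocycle modules, so $\operatorname{Tor}_1^R(R/\mathfrak a,-)$ vanishes on those modules. Likewise $\operatorname{Ext}^1_R(R/\mathfrak a,-)$ vanishes on the cocycle modules of $J_Z(U)$. As $\mathfrak a$ is arbitrary, **the cocycles of $P_Z$ are flat and those of $J_Z$ are injective**.

(a) The cocycles of $P_Z$ are also cokernels of differentials, so they commute with restriction to smaller levels. Thus they form objects of $\mathcal F$, and $P$ is acyclic in $\mathcal F$. The converse is clear. Flatness of the cocycles makes $E\otimes P_Z$ acyclic when $E$ is a single sheaf, hence when $E$ is bounded. Every complex is a filtered union of bounded subcomplexes, which gives the general case.

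(b) By Lemma 2, the cocycles of a levelwise acyclic $J$ lie in $\mathcal I$, so $J$ is acyclic in $\mathcal I$. An acyclic complex in $\mathcal I$ splits over $X$, so it is contractible there. A contractible complex is both levelwise acyclic and coacyclic.

Finally, the complexes $M$ with $\operatorname{Hom}^\bullet_X(M,J)$ acyclic are closed under shifts, cones and sums. They include totalizations of short exact sequences, since $J$ has injective terms. So they include all coacyclic complexes. If $J$ is coacyclic over $X$, taking $M=J$ shows that it is contractible over $X$. ∎

Call a complex in $\mathcal F$ **negligible** if it is levelwise acyclic, and a complex in $\mathcal T$ **negligible** if it is coacyclic over $X$. A *weak equivalence* is a morphism with negligible cone. Neither notion depends on the $A$-action. In both categories:

> **(∗)** A complex with an exhaustive filtration $0=M_0\subset M_1\subset\cdots$ whose quotients are negligible is negligible.

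In $\mathcal F$, where filtrations are understood levelwise, this is clear. In $\mathcal T$, if two terms of a short exact sequence of complexes are negligible, then by definition so is the third. Apply this inductively to the $M_n$, and then to $0\to\bigoplus M_n\to\bigoplus M_n\to\bigcup M_n\to0$.

**Lemma 4.** *Every complex $M$ in $\mathcal T$ has a weak equivalence to a complex in $\mathcal I$. Hence $\mathsf D(\mathcal I)\simeq\mathsf D^{\rm si}$.*

*Proof.* Take an injective resolution $0\to M\to J_0\to J_1\to\cdots$ in the Grothendieck category of complexes in $\mathcal T$. Each $J_n$ has injective terms. By Lemma 2, the direct-sum totalization $J$ of $J_0\to J_1\to\cdots$ is a complex in $\mathcal I$.

The canonical truncations of the augmented resolution filter the cone of $M\to J$. The quotients are shifted cones of isomorphisms, so the cone is negligible by (∗). Now apply Verdier's lemma and Lemma 3(b). ∎

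## 5. Proof of (A)

By Lemma 3, both $\mathsf D(\mathcal F)$ and $\mathsf D(\mathcal I)$ are obtained from the homotopy categories by inverting levelwise quasi-isomorphisms.

**The functors.** By Lemma 1(c), $\Phi$ takes complexes in $\mathcal F$ to complexes in $\mathcal I$. Let $J$ be a complex in $\mathcal I$. For $Z\subset W$, Lemma 1(b) gives
$$\mathcal O_Z\otimes[D_W,J_W]\;\cong\;[[\mathcal O_Z,D_W],J_W]\;=\;[D_Z,J_W]\;=\;[D_Z,J_Z],$$
the last equality by adjunction. These isomorphisms are induced by restricting homomorphisms to $D_Z\subset D_W$. They are therefore transitive, and compatible with the $A$-action coming from $J$. So $\Psi J$ is a complex of pro-sheaves of $A$-modules, and it lies in $\mathcal F$ by Lemma 1(c).

By the same description, maps $P_Z\to[D_Z,J_Z]$ are compatible with change of level exactly when their adjoints $D_Z\otimes P_Z\to J_Z$ are. Thus $\Phi$ is left adjoint to $\Psi$, with the usual unit and counit on each level.

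Both functors respect homotopies and cones. They preserve levelwise acyclicity: $\Phi$ by Lemma 3(a), and $\Psi$ because a levelwise acyclic $J$ is contractible over $X$. It remains to show that the unit and counit are ordinary quasi-isomorphisms on each level.

**The unit and counit.** Fix a level and drop it from the notation. We may replace $D$ by a homotopy equivalent bounded complex of injectives, since this changes the adjunction on homotopy categories only by an isomorphism.

There is a bounded coherent subcomplex $C\subset D$ whose inclusion $q$ is a quasi-isomorphism. To construct it, choose coherent $C^n\subset D^n$ by descending induction, so that $d(C^n)=C^{n+1}\cap\operatorname{im}d$ and $C^n\cap\ker d$ surjects onto $H^n(D)$.

For any complex $F$ of flat sheaves and any complex $I$ of injectives, the functors $-\otimes F$ and $[-,I]$ preserve quasi-isomorphisms *between bounded complexes*. Indeed, they are exact and respect cones and homotopies, and a bounded acyclic complex is a finite iterated extension of contractible ones. In particular,
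$$h\colon\mathcal O\longrightarrow[D,D]\xrightarrow{[q,1]}[C,D]$$
is a quasi-isomorphism of bounded complexes.

The unit $u$ and counit $\varepsilon$ fit into the squares
$$
\begin{array}{ccc}
P&\xrightarrow{\ u\ }&[D,\,D\otimes P]\\[2pt]
{\scriptstyle h\otimes1}\big\downarrow&&\big\downarrow{\scriptstyle[q,1]}\\[2pt]
{[C,D]}\otimes P&\xrightarrow{\ \alpha\ }&[C,\,D\otimes P]
\end{array}
\qquad\qquad
\begin{array}{ccc}
C\otimes[D,J]&\xrightarrow{\ \theta\ }&[[C,D],J]\\[2pt]
{\scriptstyle q\otimes1}\big\downarrow&&\big\downarrow{\scriptstyle[h,1]}\\[2pt]
D\otimes[D,J]&\xrightarrow{\ \varepsilon\ }&J.
\end{array}
$$
They commute because $h$ is the adjoint of $q$. The maps $\alpha$ and $\theta$ are isomorphisms by Lemma 1, since $C$ has finitely many terms, all coherent. The four vertical maps are quasi-isomorphisms, since $P$ and $[D,J]$ have flat terms while $D\otimes P$ and $J$ have injective terms. Hence $u$ and $\varepsilon$ are quasi-isomorphisms. Together with Lemma 4, this proves (A). ∎

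## 6. Proof of (B)

In this section $P$ is a complex in $\mathcal F$, and $M$ is a complex in either $\mathcal F$ or $\mathcal T$. We start with the tensor product over $X$.

> **(1)** If $P$ or $M$ is negligible, so is $P\otimes M$.

For $M$ in $\mathcal F$, this is Lemma 3(a). For negligible $M$ in $\mathcal T$, it holds because $P\otimes-$ is exact and preserves sums, cones and homotopies. For negligible $P$, we may therefore use Lemma 4 to replace $M$ by a complex in $\mathcal I$. Then $P\otimes M$ is a levelwise acyclic complex of injectives by Lemmas 1(c) and 3(a), and Lemma 3(b) applies.

As usual, $P\otimes_AM$ is the coequalizer of $P\otimes A\otimes M\rightrightarrows P\otimes M$. For pro-sheaves it is computed levelwise, and for torsion sheaves it equals $\varinjlim_Z P_Z\otimes_{A_Z}M_Z$. These are the tensor products on $Y$ used in [P].

Consider the bar resolution
$$BM=\operatorname{Tot}^{\oplus}(\cdots\to A\otimes A\otimes M\to A\otimes M),$$
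with $A$ acting on the first factor. Inserting the unit of $A$ contracts the cone of $BM\to M$ over $X$, so this map is a weak equivalence. The bar degree filters both $BP\otimes_AM$ and $P\otimes_ABM$, and the quotients are shifts of $A^{\otimes n}\otimes P\otimes M$. By (1) and (∗):

> **(2)** If $P$ or $M$ is negligible, so are $BP\otimes_AM$ and $P\otimes_ABM$.

Call $P$ **good** if each $P_Z$ has $A_Z$-flat terms and $P\otimes_A-$ preserves negligible complexes in both $\mathcal F$ and $\mathcal T$. The first condition ensures that $P\otimes_A-$ preserves $\mathcal F$. Good complexes are called "relatively homotopy flat" in [P].

Good complexes form a full triangulated subcategory $\mathcal G\subset\mathsf K(\mathcal F)$ that contains $A$ and is closed under $\otimes_A$. By (2), every $BP$ is good. So Verdier's lemma gives
$$\mathcal G/(\text{negligible complexes})\simeq\mathsf D(\mathcal F).$$

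> **(3)** If $P$ is good and negligible, then $P\otimes_AM$ is negligible for every $M$.

Indeed, $P\otimes_ABM\to P\otimes_AM$ is a weak equivalence because $P$ is good, and its source is negligible by (2).

Thus $\otimes_A$ preserves weak equivalences in each variable on $\mathcal G\times\mathcal G$ and on $\mathcal G\times\mathsf K(\mathcal T)$. The symmetric monoidal structure of $\mathcal G$ and its action on $\mathsf K(\mathcal T)$ therefore descend to the quotients, together with their associativity, symmetry and unit isomorphisms. This defines $\otimes^{\mathbb L}_A$, which is triangulated in each variable.

Finally, the canonical isomorphism $D\otimes(P\otimes_AQ)\cong P\otimes_A(D\otimes Q)$ shows that $\Phi$ commutes with the action. The unit $A$ goes to $\Phi A=\pi^*D$. ∎

## 7. Proof of (C)

The ind-scheme $X^2=X\times_kX$ has the cofinal family of separated Noetherian levels $Z\times_kZ$. Sections 3 and 4 and statements (1)–(3) apply to it, since they do not involve a dualizing complex. The ind-scheme $Y\times_kY$ corresponds to the algebra $A\boxtimes A$ on $X^2$. The ind-scheme $Y\times_XY$ corresponds to $S=A\otimes A$ on $X$. We recall the terms in the statement.

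- **External products** are given by $(M\boxtimes N)_{Z\times Z}=M_Z\boxtimes N_Z$, which on affine opens is $\otimes_k$. On torsion sheaves, $\boxtimes$ preserves filtered colimits and short exact sequences of coherent sheaves in each variable. It is therefore exact, as in Lemma 2, and descends to semiderived categories.

- **Restriction to the diagonal** $\Delta\colon X\to X^2$ takes the components at the levels $\Delta(Z)$. It is written $\Delta^!$ for torsion sheaves and $\Delta^*$ for pro-sheaves. Thus
$$\Delta^!(E\otimes F)=\Delta^!E\otimes\Delta^*F\quad(F\text{ flat}),\qquad\Delta^*(P\boxtimes Q)=P\otimes Q.$$
The functor $\eta^!$ is $\Delta^!$ with its induced $S$-action. The derived functors $\mathbb R\Delta^!$ and $\mathbb R\eta^!$ are computed on complexes with terms injective over $X^2$. They are well defined by Lemmas 3(b) and 4.

- **The functor $\delta^*$** is $A\otimes_S-$. Its derived functor is $\mathbb L\delta^*=A\otimes_SB_S(-)$, where $B_S$ is the bar resolution over $S$. By (2), this is well defined, and $B_S$ gives resolutions of the kind used to define $\mathbb L\delta^*$ in [P, §9.2].

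- **Rigidity** of $D$ means that an isomorphism $D\cong\mathbb R\Delta^!(D\boxtimes D)$ is given in the coderived category.

Choose a weak equivalence from $D\boxtimes D$ to a complex of injectives $E$. By Lemmas 3(b) and 4 with $Y=X$, rigidity gives a homotopy equivalence $\Delta^!E\simeq D$.

By (A) and §6, we may take $M=D\otimes P$ and $N=D\otimes Q$ with $P,Q$ good. The map
$$M\boxtimes N=(D\boxtimes D)\otimes(P\boxtimes Q)\longrightarrow E\otimes(P\boxtimes Q)$$
is a weak equivalence by (1). Its target has terms injective over $X^2$ by Lemma 1(c). Putting $G=P\otimes Q$, we obtain
$$\mathbb R\eta^!(M\boxtimes N)\cong\Delta^!E\otimes G\cong D\otimes G.$$

The complex $G$ is good over $S$, because
$$G\otimes_S-\;=\;P\otimes_A(Q\otimes_A-),$$
where the two products use the two actions of $A$. Hence the cone of $B_SG\to G$ is good and negligible over $S$. By (3), the $A$-linear map
$$A\otimes_SB_SG\longrightarrow A\otimes_SG=P\otimes_AQ$$
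is a weak equivalence. Tensoring with $D$ and using (1) gives
$$\mathbb L\delta^*\,\mathbb R\eta^!(M\boxtimes N)\;\cong\;D\otimes(A\otimes_SB_SG)\;\cong\;D\otimes(P\otimes_AQ)\;=\;M\mathbin\lozenge N.$$
All these maps are natural in $P,Q\in\mathcal G$, so they descend to a natural isomorphism on the localizations. ∎

## References

[AF] L. Avramov and H.-B. Foxby, *Ring homomorphisms and finite Gorenstein dimension*, Proc. London Math. Soc. 75 (1997).

[EG] S. Estrada and J. Gillespie, *Quillen equivalences inducing Grothendieck duality for unbounded chain complexes of sheaves*, arXiv:2104.10783.

[EP] A. Efimov and L. Positselski, *Coherent analogues of matrix factorizations and relative singularity categories*, Algebra Number Theory 9 (2015); arXiv:1102.0261.

[Ga] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962).

[Ha] M. Hashimoto, *Acyclicity of complexes of flat modules*, arXiv:1012.1394.

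[Ho] E. Hosseini, *The homotopy category of pure injective flats and Grothendieck duality*, arXiv:2001.00142.

[IK] S. Iyengar and H. Krause, *Acyclicity versus total acyclicity for complexes over Noetherian rings*, Doc. Math. 11 (2006).

[KS] M. Kashiwara and P. Schapira, *Categories and Sheaves*, Springer, 2006.

[Mu] D. Murfet, *The mock homotopy category of projectives and Grothendieck duality*, Ph.D. thesis, Australian National University, 2007.

[Ne] A. Neeman, *The homotopy category of flat modules, and Grothendieck duality*, Invent. Math. 174 (2008).

[P] L. Positselski, *Quasi-coherent torsion sheaves, the semiderived category, and the semitensor product*, arXiv:2104.05517. Book version: *Semi-Infinite Algebraic Geometry of Quasi-Coherent Sheaves on Ind-Schemes*, Birkhäuser, 2023.

[P1] L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, Mem. Amer. Math. Soc. 212 (2011).

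[P2] L. Positselski, *Coherent rings, fp-injective modules, dualizing complexes, and covariant Serre–Grothendieck duality*, Selecta Math. 23 (2017); arXiv:1504.00700.

[P3] L. Positselski, *Flat and very flat pro-quasi-coherent pro-sheaves on ind-schemes*, arXiv:2611.20774.

[RD] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.
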